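\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{setspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathscr E}

\DeclareMathOperator{\pExp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the five-term relations for Macdonald operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

\begin{abstract}
Garsia and Mellit showed that the skewing operators $h_k^\perp$ and the Delta operators extend to a family satisfying the five-term relations. We derive the first of these relations from the eigenoperator $D_0$ and the one-cell Pieri rule. The others follow from it by a formal argument that works in any ring.
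\end{abstract}

\maketitle

\section{Introduction}
Let $\CE$ be an associative ring with unit. Attach an element $R_{m,n}\in\CE$ to each point of $\Z_{\geq 0}^2$, with $R_{0,0}=1$, and collect the elements on each ray into a series
\[
T_{m,n}=\sum_{k\geq 0} R_{km,kn}\,(u^m v^n)^k\in\CE[[u,v]]\qquad(\gcd(m,n)=1).
\]
Following \cite{GM}, the \emph{five-term relations} are the identities
\begin{equation}\label{eq:five}
T_{m,n}T_{m',n'}=T_{m',n'}T_{m+m',n+n'}T_{m,n}\qquad(m,n,m',n'\geq 0,\;\; mn'-m'n=1).
\end{equation}
The first of them is
\begin{equation}\label{eq:first}
T_{1,0}T_{0,1}=T_{0,1}T_{1,1}T_{1,0}.
\end{equation}
It has the shape of the pentagon identity for the quantum dilogarithm \cite{FK} and of the simplest wall-crossing formula in \cite{KS}.

Our example is $\CE=\End(\Sym)$, where $\Sym$ is the ring of symmetric functions over $\Q(q,t)$. We use plethystic notation, with $M=(1-q)(1-t)$ and $\pExp[X]=\sum_{k\geq 0}h_k[X]$. Write $(\cdot,\cdot)$ for the Hall scalar product, $h_k^\perp$ for the Hall adjoint of multiplication by $h_k$, and $\underline F$ for multiplication by $F$. Give the cell $(r,c)$ of a partition the \emph{weight} $q^ct^r$, where $r,c\geq 0$, and let $B_\lambda$ be the sum of the weights of the cells of $\lambda$. The Delta operators act on the modified Macdonald polynomials by
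\[
\Delta_F\tilde H_\lambda=F[B_\lambda]\,\tilde H_\lambda,\qquad
\Delta'_F\tilde H_\lambda=F[B_\lambda-1/M]\,\tilde H_\lambda .
\]
There are two ways to place operators on the coordinate axes:
\begin{align}
R_{k,0}&=h_k^\perp, & R_{0,k}&=(-1)^k\Delta'_{e_k};\label{setup1}\\
R_{k,0}&=(-1)^k\Delta'_{e_k}, & R_{0,k}&=(-1)^k\underline e_k[X/M].\label{setup2}
\end{align}
The purpose of this note is to give a short proof of the main theorem of \cite{GM}.

\begin{thm}[Garsia--Mellit]\label{thm:main}
Each of the assignments \eqref{setup1} and \eqref{setup2} extends to a family $\{R_{m,n}\}$ for which all the relations \eqref{eq:five} hold.
\end{thm}

Symmetric functions are needed only for \eqref{eq:first}, because of the following general statement.

\begin{thm}\label{thm:formal}
Let $R_{k,0}$ and $R_{0,k}$ $(k>0)$ be elements of a ring $\CE$. Assume that the $R_{k,0}$ commute with one another, that the $R_{0,k}$ commute with one another, and that $T_{0,1}^{-1}T_{1,0}T_{0,1}T_{1,0}^{-1}$ is a power series in $uv$. Then these elements extend to exactly one family $\{R_{m,n}\}$ satisfying \eqref{eq:five}.
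\end{thm}

Garsia and Mellit ask for a smaller set of relations among the $R_{k,0}$ and $R_{0,k}$ that implies \eqref{eq:five}. Theorem \ref{thm:formal} provides one when each of the two families is commutative.

The proof in \cite{GM} bounds the degrees of the above commutator in two ways. One bound comes from the Pieri rules. The other needs an operation $S^{-1}$, defined through a completion of $\Sym$, and an expansion of every $\Delta'_F$ in the vertex operators $D_n$. That expansion rests on results of \cite{BGLX} and on Tesler's identity from \cite{GHT}. The operation $S^{-1}$ is used again to pass from \eqref{eq:first} to \eqref{eq:five}. Later, Zenkevich \cite{Z} conjectured \eqref{eq:first} in the elliptic Hall algebra. Hu \cite{Hu} and Nakamura \cite{N} proved a pentagon identity for skeins, and Hu deduced Zenkevich's identity from it using a homomorphism from a skein algebra to the elliptic Hall algebra. Analogues for wreath Macdonald polynomials and for higher level appear in \cite{RW} and \cite{BCS}.

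The proof below uses no completion of $\Sym$, no $S^{-1}$, no Tesler identity and no Hall or skein algebra. It does borrow two ideas. The first is to verify an identity by commuting it with an operator of simple spectrum. This is a familiar method in Macdonald theory (see \cite{GHT}), and the uniqueness arguments for skein recursions in \cite{Hu,N} are close to it in spirit. The second is to take the leading coefficient of a conjugation, which Garsia and Mellit do for $\Delta_v$ and $\tau_u$ in \cite[Propositions 2.2 and 2.6]{GM}. Our observation is that, once \eqref{eq:first} is known, it controls these leading coefficients in any ring.

\section{The proof}
We take three standard facts about the basis $\{\tilde H_\lambda\}$ from the literature.
\begin{enumerate}
\item[(a)] It is orthogonal for the scalar product $(F,G)_*=(F,G[-MX])$; see \cite{GHT}, where the product differs by a sign in each odd degree.
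\item[(b)] The operator $D_0F=F[X+M/z]\pExp[-zX]\big|_{z^0}$ satisfies $D_0\tilde H_\lambda=(1-MB_\lambda)\tilde H_\lambda$; see \cite[Theorem 1.2]{GHT}.
\item[(c)] The product $e_1\tilde H_\mu$ is a linear combination of the $\tilde H_\lambda$ with $\lambda$ obtained by adding one cell to $\mu$. This is the support of the Pieri rule \cite[VI, (6.24)]{Mac} for $e_1$, since $\tilde H_\lambda$ is a nonzero multiple of $P_\lambda[X/(1-t^{-1});q,t^{-1}]$.
\end{enumerate}
From the definition of $(\cdot,\cdot)_*$, the adjoint of $h_k^\perp$ for this product is
\begin{equation}\label{eq:adjoint}
(h_k^\perp)^*=\underline h_k[-X/M]=(-1)^k\underline e_k[X/M].
\end{equation}

As in \cite{GM}, put $\tau_u=\sum_k u^kh_k^\perp$ and $\Delta_v=\sum_k(-v)^k\Delta_{e_k}$, and include a sign in the Bergeron--Garsia operator $\nabla$. Thus
\[
\tau_uF=F[X+u],\qquad
\Delta_v\tilde H_\lambda=\prod_x(1-vx)\,\tilde H_\lambda,\qquad
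\nabla\tilde H_\lambda=\prod_x(-x)\,\tilde H_\lambda,
\]
where $x$ runs over the weights of the cells of $\lambda$.

\subsection{The first relation}
Everything will be read off from the two operators
\[
L=\Delta_{e_1},\qquad K=h_1^\perp L-Lh_1^\perp .
\]
The eigenvalues $B_\lambda$ of $L$ are distinct, because $B_\lambda$ lists the cells of $\lambda$. The next formulas are known (compare \cite{BGHT,GM}), and we include their proofs.

\begin{prop}\label{prop:linear}
We have
\begin{align}
\tau_uL\tau_u^{-1}&=L+uK,\label{eq:a}\\
\nabla^{-1}h_1^\perp\nabla&=-K,\label{eq:b}\\
\Delta_v^{-1}K\Delta_v&=K+v\,\nabla^{-1}K\nabla.\label{eq:c}
\end{align}
\end{prop}
\begin{proof}
Since $\pExp[-z(X+u)]=(1-uz)\pExp[-zX]$, the expression
\[
\tau_uD_0\tau_u^{-1}F=(1-uz)\,F[X+M/z]\pExp[-zX]\Big|_{z^0}
\]
has degree at most $1$ in $u$. By (b) we have $L=(1-D_0)/M$, so the same holds for $\tau_uL\tau_u^{-1}$. Its two coefficients are $L$ and $K$, because $\tau_u=1+uh_1^\perp+\cdots$. This is \eqref{eq:a}.

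For an operator $P$, let $P_{\mu\lambda}$ be the coefficient of $\tilde H_\mu$ in $P\tilde H_\lambda$. Suppose that $P_{\mu\lambda}=0$ unless $\mu$ is obtained from $\lambda$ by deleting one cell, and call the weight of that cell $x$. Then the corresponding entries of
\[
PL-LP,\qquad \nabla^{-1}P\nabla,\qquad \Delta_v^{-1}P\Delta_v
\]
are $xP_{\mu\lambda}$, $-xP_{\mu\lambda}$ and $(1-vx)P_{\mu\lambda}$, and all other entries vanish. By (a), (c) and \eqref{eq:adjoint} we may take $P=h_1^\perp$, which gives \eqref{eq:b}. We may then take $P=K$, which gives \eqref{eq:c}.
\end{proof}

\begin{thm}\label{thm:first}
In $\End(\Sym)[[u,v]]$ we have
\begin{equation}\label{eq:base}
\tau_u\,\Delta_v=\Delta_v\,(\nabla^{-1}\tau_{uv}\nabla)\,\tau_u .
\end{equation}
\end{thm}
\begin{proof}
Put $W=\nabla^{-1}\tau_{uv}\nabla$. As $\tau_{uv}$ commutes with $h_1^\perp$, formula \eqref{eq:b} shows that $W$ commutes with $K$. As $\nabla$ commutes with $L$, formula \eqref{eq:a} gives $WLW^{-1}=L+uv\,\nabla^{-1}K\nabla$. Therefore
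\[
W(L+uK)W^{-1}=L+uK+uv\,\nabla^{-1}K\nabla=\Delta_v^{-1}(L+uK)\Delta_v,
\]
where the last step uses \eqref{eq:c} and $\Delta_vL=L\Delta_v$. So $\Delta_vW$ commutes with $L+uK=\tau_uL\tau_u^{-1}$. Equivalently,
\[
Z=\tau_u^{-1}\Delta_vW\tau_u=\sum_{i,j\geq 0}Z_{i,j}u^iv^j
\]
commutes with $L$. Since $L$ has distinct eigenvalues, every $Z_{i,j}$ is diagonal in the basis $\{\tilde H_\lambda\}$ and hence preserves degree. But $Z_{i,j}$ lowers degree by $i$, because in each factor of $Z$ the exponent of $u$ records the drop in degree. Thus $Z_{i,j}=0$ for $i>0$, and $Z=Z|_{u=0}=\Delta_v$. This is \eqref{eq:base}.
\end{proof}

Write \eqref{eq:base} as $\nabla^{-1}\tau_{uv}\nabla\tau_u=\Delta_v^{-1}\tau_u\Delta_v$ and note that $\Delta_v^{-1}=\sum_rv^r\Delta_{h_r}$. The coefficient of $u^{k+l}v^k$ is then
\[
\nabla^{-1}h_k^\perp\nabla h_l^\perp=\sum_{r=0}^k(-1)^{k-r}\Delta_{h_r}h_{k+l}^\perp\Delta_{e_{k-r}}.
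\]
This is Conjecture 6 of Bergeron and Haiman \cite{BH}, in the form in which it was first proved in \cite{GM}.

\subsection{The remaining relations}
Now let $\CE$ be any ring with unit. Call a series $A(z)\in 1+z\CE[[z]]$ \emph{commutative} if its coefficients commute with one another. Call $(A,B)$ a \emph{pentagon pair} if $A$ and $B$ are commutative and
\begin{equation}\label{eq:pair}
A(u)B(v)=B(v)\,C(uv)\,A(u)
\end{equation}
for some $C(z)\in 1+z\CE[[z]]$. The series $C$ is determined by $A$ and $B$, and we denote it by $A*B$.

\begin{prop}\label{prop:heredity}
If $(A,B)$ is a pentagon pair and $C=A*B$, then $(C,B)$ and $(A,C)$ are pentagon pairs.
\end{prop}
\begin{proof}
Take a new variable $w$ and consider the ring automorphism $Y\mapsto B(w)^{-1}YB(w)$. It fixes $B(v)$, since $B$ is commutative, and by \eqref{eq:pair} it sends $A(u)$ to $C(uw)A(u)$.

Apply it first to $A(u)A(v)=A(v)A(u)$:
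\[
C(uw)A(u)\,C(vw)A(v)=C(vw)A(v)\,C(uw)A(u).
\]
Keep only the monomials of the form $u^iv^jw^{i+j}$. The factors $A$ contribute to these only through their constant terms, so $C(uw)C(vw)=C(vw)C(uw)$. Hence $C$ is commutative.

Apply it next to $B(v)^{-1}A(u)B(v)A(u)^{-1}=C(uv)$:
\[
B(v)^{-1}\,C(uw)A(u)\,B(v)\,A(u)^{-1}C(uw)^{-1}=B(w)^{-1}C(uv)B(w).
\]
This time keep only the monomials of the form $u^iv^jw^i$. Again the factors $A(u)^{\pm1}$ contribute only their constant terms, and what remains on the left is
\[
B(v)^{-1}C(uw)B(v)C(uw)^{-1}.
\]
On the right, every monomial has $i=j$. So this commutator is a power series in $(uw)v$, and $(C,B)$ is a pentagon pair.

Finally, reversing all products in \eqref{eq:pair} shows that $(A,B)$ is a pentagon pair over $\CE$ exactly when $(B,A)$ is one over the opposite ring $\CE^{\mathrm{op}}$, with the same $C$. By what we have just proved, $(C,A)$ is a pentagon pair over $\CE^{\mathrm{op}}$. Hence $(A,C)$ is one over $\CE$.
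\end{proof}

Call a pair of vectors $\alpha=(m,n)$, $\beta=(m',n')$ in $\Z_{\geq0}^2$ \emph{unimodular} if $mn'-m'n=1$, and call $m+n+m'+n'$ its \emph{size}. The \emph{children} of $(\alpha,\beta)$ are the unimodular pairs $(\alpha+\beta,\beta)$ and $(\alpha,\alpha+\beta)$.

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Put $A_{(1,0)}(z)=\sum_kR_{k,0}z^k$ and $A_{(0,1)}(z)=\sum_kR_{0,k}z^k$. By induction on the size of a unimodular pair $(\alpha,\beta)$, we show that $(A_\alpha,A_\beta)$ is a pentagon pair, and we then define
\[
A_{\alpha+\beta}=A_\alpha*A_\beta .
\]
For $((1,0),(0,1))$ this is the hypothesis. Any other unimodular pair is a child of a smaller one by Lemma \ref{lem:farey}(i) below, so Proposition \ref{prop:heredity} gives the inductive step. By Lemma \ref{lem:farey}(ii), the procedure defines $A_\gamma$ exactly once for each primitive vector $\gamma$ off the axes.

For primitive $\gamma$, let $R_{k\gamma}$ be the coefficient of $z^k$ in $A_\gamma$, so that $T_{m,n}=A_{(m,n)}(u^mv^n)$. Substituting $u^mv^n$ for $u$ and $u^{m'}v^{n'}$ for $v$ in the relation \eqref{eq:pair} for $(A_\alpha,A_\beta)$ gives \eqref{eq:five}. The family is unique, because \eqref{eq:five} expresses $T_{\alpha+\beta}$ through $T_\alpha$ and $T_\beta$.
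\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both \eqref{setup1} and \eqref{setup2}, the operators on each axis commute with one another. By Theorem \ref{thm:formal}, it remains to check that \eqref{eq:first} holds with some series in $uv$ in the place of $T_{1,1}$.

Put $\Delta'_v=\sum_k(-v)^k\Delta'_{e_k}=\pExp[v/M]\,\Delta_v$. The factor $\pExp[v/M]$ is a scalar series, so \eqref{eq:base} remains true with $\Delta'_v$ in place of $\Delta_v$. This settles \eqref{setup1}, where $T_{1,0}=\tau_u$ and $T_{0,1}=\Delta'_v$.

The coefficients in that identity are homogeneous operators, so they have adjoints for $(\cdot,\cdot)_*$. By (a), the operators $\nabla$ and $\Delta'_{e_k}$ are self-adjoint. Taking adjoints and exchanging $u$ with $v$, we get
\[
\Delta'_u\,\tau_v^*=\tau_v^*\,(\nabla\tau_{uv}^*\nabla^{-1})\,\Delta'_u .
\]
This settles \eqref{setup2}, where $T_{1,0}=\Delta'_u$ and, by \eqref{eq:adjoint}, $T_{0,1}=\tau_v^*$.
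\end{proof}

\section{Unimodular pairs}
The induction above used two classical properties of the Stern--Brocot tree (see \cite[\S4.5]{GKP}). For completeness, we prove them here.

\begin{lem}\label{lem:farey}
\textup{(i)} Every unimodular pair other than $((1,0),(0,1))$ is a child of a unimodular pair of smaller size.

\textup{(ii)} The map $(\alpha,\beta)\mapsto\alpha+\beta$ is a bijection from the unimodular pairs to the primitive vectors in $\Z_{>0}^2$.
\end{lem}
\begin{proof}
Let $\alpha=(m,n)$ and $\beta=(m',n')$.

(i) If $\alpha-\beta$ or $\beta-\alpha$ lies in $\Z_{\geq0}^2$, then $(\alpha,\beta)$ is a child of $(\alpha-\beta,\beta)$ or of $(\alpha,\beta-\alpha)$. Otherwise $m-m'$ and $n-n'$ are nonzero and have opposite signs. The case $m<m'$, $n>n'$ would give $mn'-m'n<0$. So $m>m'$ and $n'>n$, and
\[
1=mn'-m'n\geq(m'+1)(n+1)-m'n=m'+n+1.
\]
This forces $m'=n=0$ and then $m=n'=1$.

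(ii) If $mn'-m'n=1$, then $m,n'\geq1$ and $\det(\alpha,\alpha+\beta)=1$, so $\alpha+\beta$ is primitive with positive entries. Conversely, let $a,b>0$ be coprime. Unimodular pairs with sum $(a,b)$ correspond to the solutions of $mb-na=1$ with $0\leq m\leq a$ and $0\leq n\leq b$. The equation rules out $m=0$. Exactly one $m\in\{1,\ldots,a\}$ satisfies $mb\equiv1\pmod a$, and for this $m$ the integer $n=(mb-1)/a$ satisfies $0\leq n<b$.
\end{proof}

\end{document}
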